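\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\C{\mathbb{C}}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\title{Elliptic solutions of the complex cubic-quintic Ginzburg-Landau equation
with nonlinear gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complex cubic-quintic Ginzburg-Landau equation (CGL5) has a single family of
elliptic traveling waves, found by Conte and Ng. We add to the equation the two
nonlinear gradient terms which have the same weight as the quintic term.
Without any assumption on the coefficients, we find all the elliptic waves with at most
four poles per period and a nonconstant current. They form nine families, seven of which
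appear to be new, and one of these contains bounded waves.
No wave has more poles when the coefficients are generic, or when the added term is a
Raman term. It follows that CGL5 with a nonzero Raman term has no nondegenerate
elliptic traveling wave, which answers a question of Conte, Musette, Ng and Wu.
\end{abstract}

% =========================================================
\section{Introduction. Modulus and current in amplitude equations}
\label{secIntro}

Near a weakly subcritical bifurcation, the terms $|A|^2A_x$ and $A^2\bar A_x$ of an
amplitude equation are as large as the quintic term \cite{EI,DB,DE}.
They also have the same singularity degree, so they change the local analysis
on which the search for exact solutions rests. We therefore consider
\begin{equation}
iA_t+pA_{xx}+q|A|^2A+r|A|^4A-i\gamma A
+p\left(\mu|A|^2A_x+\nu A^2\bar A_x\right)=0,
\label{PDE}
\end{equation}
with $p\ne0,q,r,\mu,\nu$ complex and $\gamma$ real.
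CGL5 is the case $\mu=\nu=0$, $\Im(r/p)\neq0$, and the cubic equation CGL3 is the case
$\mu=\nu=r=0$, $\Im(q/p)\ne0$.

Put $1/p=s_r-is_i$ and $h=\Im(\mu+\nu)/4$. We write a traveling wave as
\[
A=\sqrt{M(\xi)}\,e^{i(\varphi(\xi)-\omega t)},\qquad \xi=x-ct,\qquad
\varphi'=\frac{cs_r}{2}-hM+\frac JM .
\]
The term $hM$ is the usual gauge transformation \cite{Kundu}, and we call $J$ the current.
The real and imaginary parts of (\ref{PDE}) become
\begin{align}
&MM''-\tfrac12M'^2-2J^2+(2\lambda M-\kappa)MM'+2\delta M^2J
 +2M^2(e_rM^2+d_rM+g_i)=0,\label{sysM}\\
&J'+(\beta M-\kappa)J+M(e_iM^2+d_iM-g_r)=0,\label{sysJ}
\end{align}
with the ten real coefficients
\begin{gather*}
\kappa=cs_i,\quad \lambda=\tfrac12\Re(\mu+\nu),\quad \delta+i\beta=2h+i(\mu-\nu),\quad
e_r+ie_i=\frac rp-h^2-ih(\mu-\nu),\\
d_r+id_i=\frac qp+i\kappa h+\frac{ics_r}{2}(\mu-\nu),\qquad
g_r+ig_i=\frac{\gamma+i\omega}{p}+\frac{c^2s_r}{4}(2s_i+is_r).
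\end{gather*}
The \emph{scalings} $(M,J,\xi)\to(c_1M,\pm c_1c_2J,\xi/c_2)$, with $c_1,c_2$ real and
nonzero, preserve the form of this system.

An \emph{elliptic wave} is a solution of (\ref{sysM})--(\ref{sysJ}) in which $M$ and $J$
are real on the real axis and elliptic with a common lattice, and $M$ is not constant.
Trigonometric and rational degeneracies are not included.
Its \emph{order} $n$ is the number of poles of $M$, with multiplicity,
modulo the lattice of all common periods.

The assumption on $J$ is automatic unless $\delta=e_i=d_i=g_r=0$.
Indeed, if $K=J-\delta M^2/2$, then $K^2$ is a polynomial in $M,M',M''$ by (\ref{sysM}),
while (\ref{sysJ}) gives
\[
(K^2)'+2(\beta M-\kappa)K^2
=-2KM\left[\delta M'+\tfrac12\delta M(\beta M-\kappa)+e_iM^2+d_iM-g_r\right].
\]
The bracket is nonzero because an elliptic function obeys no Riccati equation with
constant coefficients, so $J$ is rational in $M$ and its derivatives.
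\medskip

For CGL5, Vernov \cite{Vernov} found an elliptic wave with $\kappa=0$.
Conte and Ng \cite{CN}, using the residue criterion of Hone \cite{Hone} and the
subequation method \cite{MC}, extended it to a wave of order four which exists when
\begin{equation}
\lambda=\beta=\delta=0,\qquad e_r=d_r=d_i=16g_i+3\kappa^2=0.
\label{CNcond}
\end{equation}
CGL3 also has an elliptic wave of order four \cite{Handbook}.
The meromorphic waves of both equations were then classified, with the help of computer
algebra \cite{CN2,CMNW23}. These two are the only elliptic ones, and both are unbounded.

Much less is known with gradient terms. The elliptic waves of derivative nonlinear
Schr\"odinger equations \cite{KL,LHNZ} have a constant current. This requires
$e_i=d_i=0$ and reduces the system to one second order equation, and we leave such waves
aside. For the equation with intrapulse Raman scattering,
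\begin{equation}
iA_t+pA_{xx}+q|A|^2A+r|A|^4A+b_{\rm R}A(|A|^2)_x-i\gamma A=0,\qquad \Im(r/p)\ne0,
\label{Raman}
\end{equation}
fronts are known \cite{Nisha}. Conte, Musette, Ng and Wu \cite[\S7]{CMNW25} asked for
which values of $b_{\rm R}$, if any, it has a bounded nondegenerate elliptic wave.
Here $\mu=\nu=b_{\rm R}/p$, so that $\beta=0$, $\lambda+i\delta=b_{\rm R}/p$ and
$e_i=\Im(r/p)$.
\medskip

We prove three results.

\begin{theorem}\label{thFour}
For arbitrary coefficients, the elliptic waves of order $n\le4$ with a nonconstant current
are given, up to scalings, by the nine families of section \ref{secList}.
Each family contains elliptic waves, and family~9 contains bounded ones.
\end{theorem}

Families 1 and 2 are the known waves of CGL5 and CGL3. We have not found the other seven
in the literature.

\begin{theorem}\label{thOrder}
Every elliptic wave has order $n\le4$ if either
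\begin{itemize}
\item[(a)] none of $0,1,\dots,7$ is a Fuchs index, as defined by (\ref{indicial}), or
\item[(b)] $\beta=0$ and $e_i\ne0$, whatever the Fuchs indices.
\end{itemize}
In case (a), a wave with a nonconstant current belongs to family 1, 3, 4 or 5.
\end{theorem}

\begin{theorem}\label{thRaman}
If $\beta=0$ and $e_i\neq0$, an elliptic wave exists only under the constraints
(\ref{CNcond}), and it is the wave of Conte and Ng. In particular, for $b_{\rm R}\ne0$,
equation (\ref{Raman}) has no traveling wave, bounded or not, whose squared modulus is a
nondegenerate elliptic function.
\end{theorem}

Section \ref{secSing} describes the movable singularities, and section \ref{secOrder}
deduces the bound on the order. Section \ref{secMethod} replaces the subequation by a pair
of quadrics, which leads to algebraic conditions simple enough to be solved by hand.
They are solved in section \ref{secSol}.

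% =========================================================
\section{Movable singularities}
\label{secSing}

Let $\chi=\xi-\xi_0$. By (\ref{sysM}), both $J$ and
\[
R=(M'^2/4+J^2)/M
\]
are holomorphic wherever $M$ is. At a zero of $M$ of order $s$, the function $J/M$ has at
most a simple pole, and its residue $\epsilon$ obeys $4\epsilon^2=s(s-2)$ by (\ref{sysM})
and $(s-1)\epsilon=0$ by (\ref{sysJ}). A zero is therefore either simple with
$\epsilon=\pm i/2$, or double with $\epsilon=0$, as for CGL5.

Near the poles of $M$ we use $w=1/M$, $X=M'/M^2$, $Y=J/M^2$, which obey
\begin{equation}
w'=-X,\quad wX'=Q_1+(\kappa X-2d_r)w-2g_iw^2,\quad wY'=Q_2+(\kappa Y-d_i)w+g_rw^2,
\label{wXY}
\end{equation}
\[
Q_1=-\tfrac32X^2+2Y^2-2\lambda X-2\delta Y-2e_r,\qquad Q_2=-(2X+\beta)Y-e_i .
\]
At a pole of any order $w$ and $X$ are holomorphic, hence so is $Y$ by the second equation.
The value of $(X,Y)$ there is a common zero of $Q_1$ and $Q_2$. We call such a zero a
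\emph{balance}. Since the two conics have no common component, there are at most four
balances, and no three are collinear. The \emph{Fuchs indices} of a balance are the roots of
\begin{equation}
\Pi(j)=\det\begin{pmatrix}(j-3)X-2\lambda&4Y-2\delta\\-2Y&(j-2)X-\beta\end{pmatrix}.
\label{indicial}
\end{equation}

A pole is simple exactly when $X\ne0$ there. It is also simple whenever $\Pi(0)\ne0$.
Indeed, at a pole of order $s\ge2$, (\ref{wXY}) gives $Q_1,Q_2=O(\chi^s)$.
As $\Pi(0)$ is the Jacobian of $(Q_1,Q_2)$, this would imply $X=O(\chi^s)$,
whereas $X=-w'$ vanishes to order $s-1$ exactly.

At a simple pole, the coefficients $X_j,Y_j$ of $\chi^j$ in $X,Y$ obey a linear system with
the matrix in (\ref{indicial}), whose right-hand side depends on the previous coefficients.
They are thus determined unless $j$ is a Fuchs index. If it is one and $Y\neq0$, the second
row determines $X_j$ from $Y_j$. We then call $Y_j$ an arbitrary constant of weight $j$.
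By induction, the coefficients of $\chi^k$ in $X$, $Y$, $w/\chi$ are polynomials of weight
at most $k$ in the arbitrary constants.

Two poles with the same series differ by a period, an observation basic to \cite{Eremenko}.
Hence a balance shared by two inequivalent simple poles has a positive integer Fuchs index.

\begin{remark}
For CGL5 one has $\Pi(j)=X^2[(j-2)(j-3)+8Y^2/X^2]$ with $Y/X$ real and nonzero, so no
index is an integer. Hypothesis (a) of Theorem \ref{thOrder} therefore fails only on a
proper algebraic subset of the coefficients, and it holds near every CGL5 equation.
\end{remark}

% =========================================================
\section{On the order of elliptic solutions}
\label{secOrder}

Fix an elliptic wave of order $n$. Let $D$ be the divisor of poles of $M$, and $L(kD)$ the
space, of dimension $kn$, of elliptic functions whose poles are bounded by $kD$.
We have just seen that $J\in L(2D)$. Generic values of $(M,M',J)$ determine the solution,
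so these three functions generate the field of elliptic functions, which has degree $n$
over $\C(M)$.

\subsection{Criterion of residues}

For an elliptic function $f$, let $\Tr f$ be the sum of its values at the $n$ points where
$M=z$. This is a rational function of $z$, with derivative $\Tr(f'/M')$.

\begin{lemma}\label{lemTrace}
The order $n$ is even, and the residues of $J/M$ at the poles of $M$ add up to zero.
Moreover $\Tr(f/M')=0$ for $f\in L(D)$ and for $f=J$, and $\Tr J$ is constant.
If $n=2$, then $J$ is constant.
\end{lemma}

\begin{proof}
The sum of the residues of $J/M$ at the poles of $M$ is real because the wave is real.
The sum at the zeroes is purely imaginary. Both therefore vanish.
The simple zeroes thus come in pairs, and $n$ is even.

Next, $-\Tr(f/M')$ is the sum of the residues of $f/(M-z)$ at the poles of $M$.
For $f\in L(D)$ these residues are zero, and for $f=J$ they are those of $J/M$.
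Equation (\ref{sysJ}) now gives $\Tr(J'/M')=0$.

If $n=2$, then $J$ is a combination of the basis $1,M,M^2,M'$ of $L(2D)$.
The condition $\Tr(J/M')=0$ removes $M'$, and then $2J=\Tr J$.
\end{proof}

\subsection{Counting polar parts}

Give $M$ the weight 1, and give the eight expressions
\begin{equation}
1,\ M',\ J,\ R,\ M'^2,\ M'J,\ RM',\ RJ\qquad\hbox{the weights}\qquad 0,2,2,3,4,4,5,5.
\label{gens}
\end{equation}
Let $\mathcal P_d$ be the space of their formal combinations, with coefficients in $\C[M]$,
of weight at most $d$. Thus $\dim\mathcal P_2=5$ and $\dim\mathcal P_5=23$.

An element of $\mathcal P_d$ has poles only where $M$ does, and it equals $w^{-d}$ times a
polynomial in $w,X,Y$. Suppose that a balance occurs at $n_B$ simple poles, and let $N_k$ be
the number of monomials of weight at most $k$ in its arbitrary constants.
By section \ref{secSing}, canceling the terms $\chi^{-d},\dots,\chi^{-d+K-1}$ at all these
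poles costs at most
\begin{equation}
c(K)=\sum_{k=0}^{K-1}\min(n_B,N_k)
\label{cost}
\end{equation}
linear conditions.

By a \emph{relation} we mean a nonzero polynomial in $M',J$, with coefficients in $\C(M)$,
which vanishes on the wave. By B\'ezout's theorem, $n$ is at most the product of the degrees
of two coprime relations. Up to a factor in $\C(M)$, a relation is a primitive polynomial
$\Gamma\in\C[w][X,Y]$. Its \emph{leading part} $\Gamma_0=\Gamma|_{w=0}$ is nonzero and
vanishes at every balance which occurs. In particular, there is no linear relation if three
different balances occur.

\begin{lemma}\label{lemRel}
Suppose that four different balances occur.
\begin{itemize}
\item[(i)] If $n\ge8$, then $\mathcal P_5$ does not contain two linearly independent relations.
\item[(ii)] If $n=6$, then six of the functions (\ref{gens}), of total weight at most 16,
are linearly independent over $\C(M)$.
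\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a relation of degree two. It is irreducible, and $\Gamma_0=s_1Q_1+s_2Q_2$
for some constants $s_1,s_2$. The derivative $w\Gamma'$, computed from (\ref{wXY}), has
degree at most three in $X,Y$ and vanishes on the wave.

Suppose that $\Gamma$ divides $w\Gamma'$. Then $\Gamma_0$ divides
$Q_1\partial_X\Gamma_0+Q_2\partial_Y\Gamma_0$. The linear factors of its quadratic part
$s_1(2Y^2-\frac32X^2)-2s_2XY$ are then invariant lines of the quadratic part of the vector
field $(Q_1,Q_2)$, so they divide $Y(X^2+4Y^2)$. No product of two of $Y$, $X\pm2iY$ has the
required form. Hence $\Gamma$ and $w\Gamma'$ are coprime, and $n\le6$.

(i) There is no relation of degree two. Two independent relations in $\mathcal P_5$ would
thus yield two irreducible cubics with cubic parts $RM'$ and $RJ$. These meet at the two
points at infinity $M'=\pm2iJ$, which gives $n\le9-2$.

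(ii) If there is no relation of degree two, take the first six functions.
Otherwise that relation is unique up to a factor, since $n>4$, and so it can be taken real.
For real $s_1,s_2$ the quadratic part of $\Gamma_0$ is prime to $X^2+4Y^2$, so that of
$\Gamma$ is prime to $R$. The first six functions then span a space of dimension five, with
a basis obtained by omitting $M'^2$ or $M'J$. Together with $RM'$ and $RJ$, this space spans
all polynomials of degree three. It cannot contain both, for it would then be stable under
multiplication by $M'$ and $J$. Adding one of them gives the total weight $11+5$.
\end{proof}

\subsection{Generic coefficients}
\label{secGeneric}

Assume hypothesis (a) of Theorem \ref{thOrder}. All poles are simple.
Let $b\le4$ balances occur. For each of them $c(8)=8$.
Since the residues add up to zero, $8b-1$ conditions make an element of $\mathcal P_8$
constant, and $8b$ conditions make it vanish.

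Suppose that there is a linear relation, so that $b\le2$.
The part of $\mathcal P_8$ generated over $\C[M]$ by $1,M',M'^2$ has dimension $21>16$,
hence $M'$ has degree at most two over $\C(M)$. The same holds for $J$.
By the linear relation one of them generates the field, so $n=2$.

Suppose that there is none. The first six expressions (\ref{gens}) generate a part of
$\mathcal P_8$ of dimension 39, which contains at least seven independent relations.
The multiples of a single relation, whose weight is at least three, account for at most six.
There are thus two coprime relations of degree two, and $n\le4$.

If $n=4$, one of $R,M'^2,M'J$ is independent of $1,M',J$ over $\C(M)$.
Hence $9+7+7+5\le8b$, and \emph{the four poles have four different balances}.

\subsection{The case $\beta=0$, $e_i\ne0$}
\label{secBeta}

The balances are now given by $X=-e_i/(2Y)$ and
\begin{equation}
Y^4-\delta Y^3-e_rY^2+\tfrac12\lambda e_iY-\tfrac3{16}e_i^2=0 .
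\label{quarticY}
\end{equation}
All poles are simple. The residues of $M$ and $J/M$ are $2Y/e_i$ and $2Y^2/e_i$, so
Lemma \ref{lemTrace} gives $\sum Y=\sum Y^2=0$, the sums being taken over the poles.
A pair of nonreal roots must therefore occur, each at the same number $n_0\ge1$ of poles.
Let them be the roots of $Y^2+SY+N$, with $N>0$.
The other two roots $U,V$ are real with $UV<0$. Let them occur at $n_U$ and $n_V$ poles. Then
\begin{equation}
n_0S=n_UU+n_VV,\qquad n_0(2N-S^2)=n_UU^2+n_VV^2,
\label{sums}
\end{equation}
and in particular $n_U+n_V>0$. Put $\ell=j-2$, and let $\tau$ be the sum of the inverses of
the roots of (\ref{quarticY}). The equation $\Pi(j)=0$ reads
\begin{equation}
\ell(\ell-1)+\tfrac32\ell\tau Y=\frac{3Y^3(2Y-\delta)}{NUV},\qquad \delta=U+V-S.
\label{indY}
\end{equation}

\paragraph{The nonreal balances.}
Suppose that a real $\ell$ solves (\ref{indY}) at a nonreal root $Y$.
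Divide by $Y$, subtract the conjugate equation and divide by $Y-\bar Y$.
With (\ref{sums}), this gives
\[
-\ell(\ell-1)=3\,\frac{S^2-2N+S(U+V)}{UV}=3\,\frac{n_U+n_V}{n_0}>0 .
\]
So $\ell$ is not an integer. Hence $n_0=1$ and $n=2+n_U+n_V$.

\paragraph{The real balances.}
Put $\theta=-U/V>0$, $\alpha=SU/N$, $\zeta=U^2/N$. Equations (\ref{sums}) become
\begin{equation}
\alpha=\zeta\left(n_U-\frac{n_V}\theta\right),\qquad
\frac2\zeta=\left(n_U-\frac{n_V}\theta\right)^2+n_U+\frac{n_V}{\theta^2},
\label{alphazeta}
\end{equation}
whence $2\zeta>\alpha^2$. At $Y=U$, equation (\ref{indY}) becomes
\begin{equation}
\ell^2+\tfrac12(1-3\alpha-3\theta)\ell+3(\alpha\theta+\zeta+\zeta\theta)=0,
\label{indU}
\end{equation}
and its constant term equals $3\zeta[(n_U+1)\theta+1-n_V]$.
At $Y=V$ the same formulae hold with $n_U,n_V$ exchanged and with
$\tilde\theta=1/\theta$, $\tilde\alpha=-\alpha/\theta$, $\tilde\zeta=\zeta/\theta^2$.

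\emph{The index $j=1$ never occurs.} For $\ell=-1$, the left-hand side of (\ref{indU})
exceeds $\frac12(1+3\alpha+3\alpha^2)+\frac32\theta(1+\alpha)^2>0$.

\emph{The balances $U$ and $V$ cannot both have an integer index $j\ge3$.}
Write (\ref{indU}) as
\[
\theta\,(\ell-2\alpha-2\zeta)=\tfrac13\ell(2\ell+1)-\ell\alpha+2\zeta .
\]
For $\ell\ge1$ the right-hand side is positive, since $2\zeta-\ell\alpha>-\ell^2/4$.
For $\ell\ge2$ it exceeds $\frac98(\ell-2\alpha-2\zeta)$ by more than
$\frac1{24}\ell(16\ell-19)-\frac2{17}(\ell-\frac94)^2>0$, so $\theta>9/8$.
For $\ell=1$,
\[
\theta-1=\frac{\alpha+4\zeta}{1-2\alpha-2\zeta},\qquad
\frac1\theta-1=-\frac{\alpha+4\zeta}{1-\alpha+2\zeta},
\]
with positive denominators.
Now suppose that $\ell$ at $U$ and $\tilde\ell$ at $V$ are positive integer roots, and say
$\theta\le1$. Then $\ell=1$, $\alpha<0$ and $\tilde\theta-1<|\alpha|-2\alpha^2\le1/8$.
This forces $\tilde\ell=1$, hence $\tilde\theta-1>\tilde\alpha\ge|\alpha|$, a contradiction.

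\paragraph{Exclusion of $n>4$.}
Assume $n>4$. A real balance occurring twice has an integer index $j\geq2$.
If both occur twice, one of them has the index 2.
If $n_V\le1$, the constant term of (\ref{indU}) is positive, so 2 is not an index at $U$.
Up to exchanging $U$ and $V$, four cases remain.
\smallskip

\noindent\textit{Case 1: $n_V=0$, $n_U\ge4$.}
The positive integer indices at $U$ are at least 3, so three conditions make an element of
$\mathcal P_2$ vanish at the $n_U$ poles. A fourth condition lowers its order at one of the
two other poles. The resulting function has at most three poles and at least four zeroes.
It is therefore a linear relation, which is impossible with three balances.
\smallskip

\noindent\textit{Case 2: $n_V=1$, $n_U=3$.}
By (\ref{alphazeta}), $\alpha+\theta=6\zeta\theta$. The roots of (\ref{indU}) obey
$\ell\ell'=12\zeta\theta>0$, and so $(3\ell-4)(3\ell'-4)=22$.
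This excludes $\ell=1$, and $\ell=2$ implies $\ell'=5$.
The positive integer indices at $U$ are thus either 4 and 7, or all at least 5.
In both cases $c(d)\le3d-11$ at $U$ for large $d$.
Hence $(3d-11)+(3d-1)$ conditions leave an element of $\mathcal P_d$ with at most one simple
pole, that is, they make it constant. So $\mathcal P_d$ spans a space of functions of
dimension at most $6d-11$. By Lemma \ref{lemRel}(ii) this dimension is at least $6(d+1)-16$,
a contradiction.
\smallskip

In the last two cases, let $c_U,c_V$ be the values of $c(6)$ at $U,V$.
Imposing $c_U+c_V$ conditions makes an element of $\mathcal P_5$ vanish at $n-2$ of the
poles of $M$, with poles of order at most five at the other two.
Such elliptic functions form a space of dimension $\varepsilon$, where $\varepsilon\le4$ for
$n\ge8$, $\varepsilon\le2$ for $n\ge10$, and $\varepsilon=0$ for $n>12$.
As $\dim\mathcal P_5=23$, Lemma \ref{lemRel}(i) is contradicted as soon as
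\begin{equation}
n\ge8,\qquad c_U+c_V+\varepsilon\le21 .
\label{goal}
\end{equation}

\noindent\textit{Case 3: $n_V=1$, $n_U\ge5$.}
Here $c_U\le1+1+1+2+3+3=11$ and $c_V=6$, so (\ref{goal}) holds.
\smallskip

\noindent\textit{Case 4: $n_U,n_V\ge2$, and $2$ is an index at $U$.}
Then $(n_U+1)\theta=n_V-1$. Thus $n-2=(n_V-1)(\tilde\theta+1)$, and (\ref{alphazeta}) at $V$
gives $\tilde\alpha=\tilde\zeta(1+\theta)=2/(n_V+1)$.
The constant term of the indicial equation at $V$ is $6\tilde\alpha\tilde\theta>0$.
Hence the smallest positive integer index at $V$ is $\ell+2$ with $\ell\ge1$.
It follows that 2 is the only positive integer index at $U$, so $c_U\le1+1+2+2+3+3=12$.
Solving the equation at $V$ for $\tilde\theta$ gives
\[
\ell>4\tilde\alpha,\qquad
\tilde\theta=\frac{\ell(2\ell+1-3\tilde\alpha)}{3(\ell-4\tilde\alpha)}>\frac{2\ell+1}{3}.
\]
\begin{itemize}
\item If $\ell=1$, then $n_V\ge8$ and $n>12$. The other root is
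$12(n_V-1)/[(n_V+1)(n_V-7)]$, which equals neither 2 nor 3 for an integer $n_V$.
So $c_V\le1+1+1+2+2+2=9$.
\item If $\ell=2$, then either $n_V=4$ and $\tilde\theta=19/3$, or $n_V\ge5$ and
$\tilde\theta>5/3$. So $n>12$, and $c_V\le1+1+1+1+2+3=9$.
\item If $\ell\ge3$, then either $n_V=2$ and $\tilde\theta=\ell(2\ell-1)/(3\ell-8)>5$, or
$n_V\ge3$ and $\tilde\theta>7/3$. So $n\ge10$, and $c_V\le7$.
\end{itemize}
In each case (\ref{goal}) holds. This proves that $n\le4$.

% =========================================================
\section{Method to determine all elliptic solutions of order four}
\label{secMethod}

A subequation of degree four \cite{MC,CN} is a singular plane model of the elliptic curve,
with up to 25 coefficients. We use instead the classical smooth model in $\mathbb P^3$.
From now on, a dot denotes $d/dM$, and the coefficients of a polynomial are written
$F=F_0+F_1M+F_2M^2$.

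\begin{lemma}\label{lemForm}
For a wave of order four there are, after a scaling, functions $u,v\in L(D)$ such that
\begin{equation}
u^2=av+F,\qquad v^2=bu+G,\qquad M'=4uv-ab,\qquad J=lu+mv+k .
\label{form}
\end{equation}
Here $a,b,l,m$ are polynomials in $M$ of degree at most one, $F,G$ have degree at most two,
and $k$ is a constant. The first two equations define a smooth curve in $\mathbb P^3$.
The functions $u,v$ are either both real or complex conjugate.
\end{lemma}

\begin{proof}
A basis $1,M,u,v$ of $L(D)$ embeds the curve as a smooth intersection of two quadrics
\cite[Chap.~IV]{Hartshorne}. At a pole of $M$, the functions $u/M,v/M$ are finite, so the
curve misses the line on which the first two homogeneous coordinates vanish.
The parts of the quadrics of degree two in $(u,v)$ thus have no common zero.
Their pencil then contains exactly two squares, up to factors, which we take as $u^2$ and $v^2$.
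Completing the squares gives the first two equations, and fixes $u,v$ up to factors and exchange.
Complex conjugation therefore preserves or exchanges the lines $\C u,\C v$.

The holomorphic differential of the curve is $dM/(4uv-ab)$, the denominator being the
Jacobian of the two equations. It is a real multiple of $d\xi$, and a scaling makes it equal
to $d\xi$. The first three equations then give
\begin{equation}
M'u=3ab\,u+4Fv+4aG,\qquad u'=(2a_1b+ab_1)u+2\dot Fv+2a_1G+a\dot G .
\label{deriv}
\end{equation}
The functions $1,u,v,M'$ are a basis of the field over $\C(M)$, so
$1,M,M^2,u,Mu,v,Mv,M'$ is a basis of $L(2D)$. Expand $J$ in it and apply
Lemma \ref{lemTrace}. The condition $\Tr(J/M')=0$ removes $M'$.
Dividing the first formula (\ref{deriv}) by $M'$ shows that $\Tr u=0$, and likewise
$\Tr v=0$. The remaining polynomial $k$ is thus the constant $\frac14\Tr J$.
\end{proof}

The exchange $(u,a,F,l)\leftrightarrow(v,b,G,m)$ turns each formula into its \emph{mirror},
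which we mark with a star. From (\ref{form}) and (\ref{deriv}),
\begin{align*}
M'^2&=2abM'+16bFu+16aGv+4W, & W&=\tfrac34a^2b^2+4FG,\\
J^2&=\tfrac12lmM'+(m^2b+2kl)u+(l^2a+2km)v+Z, & Z&=l^2F+m^2G+\tfrac12ablm+k^2,
\end{align*}
\[
M''=2(a_1b+ab_1)M'+(12b\dot F+8b_1F)u+(12a\dot G+8a_1G)v+2\dot W .
\]
We insert these in the system and use the basis $1,u,v,M'$.
The component $M'$ of (\ref{sysM}) is
\begin{equation}
a_0b_0+l_0m_0=0,\qquad \kappa=a_0b_1+a_1b_0-l_0m_1-l_1m_0,\qquad 2\lambda=l_1m_1-3a_1b_1.
\tag{N}
\end{equation}
The component $u$ of (\ref{sysM}) and the component $v$ of (\ref{sysJ}) are
\begin{align}
&6Mb\dot F-4b_0F-m^2b+(\delta M^2-2k)l=0,\tag{S}\\
&2l\dot F+4l_1F+m(2ab_1+a_1b+\beta M-\kappa)+3m_1ab=0.\tag{T}
\end{align}
In view of (N), their coefficients are
\begin{align}
&(4F_0+m_0^2)b_0+2kl_0=0,\tag{S0}\\
&2(F_1-m_0m_1)b_0-m_0^2b_1-2kl_1=0,\tag{S1}\\
&(8F_2-m_1^2)b_0+(6F_1-2m_0m_1)b_1+\delta l_0=0,\tag{S2}\\
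&(12F_2-m_1^2)b_1+\delta l_1=0,\tag{S3}\\
&2l_0F_1+4l_1F_0+m_0(a_0b_1+l_1m_0-2l_0m_1)=0,\tag{T0}\\
&4l_0F_2+6l_1F_1+m_0(\beta+3a_1b_1)+m_1(4a_0b_1+3a_1b_0+l_0m_1+l_1m_0)=0,\tag{T1}\\
&8l_1F_2+m_1(\beta+6a_1b_1)=0.\tag{T2}
\end{align}
Finally, the components $1$ are
\begin{equation}
\begin{aligned}
M^2(e_rM^2+d_rM+g_i+\delta k)&=Z+W-M\dot W,\\
-M(e_iM^2+d_iM-g_r)&=l(2a_1G+a\dot G)+m(2b_1F+b\dot F)\\
&\quad+4l_1aG+4m_1bF+(\beta M-\kappa)k .
\end{aligned}
\label{coeffs}
\end{equation}
At $M=0$ the first of these is
\begin{equation}
(4F_0+m_0^2)(4G_0+l_0^2)+4k^2=0.\tag{Z}
\end{equation}

\begin{lemma}\label{lemEquiv}
Up to scalings, the waves of order four with a nonconstant current are given by the real
solutions of (N), (S), (S*), (T), (T*), (Z) such that $(l,m)\ne(0,0)$ and the curve is smooth
with a real point. The six remaining coefficients are read from (\ref{coeffs}).
\end{lemma}

\begin{proof}
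For necessity, only the case $v=\bar u$ has to be excluded. There (N) gives
$|a_0|^2+|l_0|^2=0$, so $l_1\ne0$. Then (T0) and (T1) give $F_0=F_1=0$, and likewise for $G$.
Both quadrics are homogeneous in $M,u,v$, so the curve is a cone and is singular.

Conversely, $d\xi=dM/(4uv-ab)$ uniformizes the curve by elliptic functions, which are real
if the origin of $\xi$ is a real point. By (T0), (T0*) and (N), the coefficient of $M$ in $Z$
vanishes. With (Z), this makes $Z+W-M\dot W$ divisible by $M^2$, so (\ref{sysM}) holds.
Equation (\ref{sysJ}) holds with some constant $C$ on its right-hand side.
At a zero of $M$, (\ref{sysM}) and its derivative give $M'^2=-4J^2$ and $J(J'-\kappa J)=0$.
If $J\ne0$ there, then $C=0$. If $J=0$, the zero is multiple and (\ref{sysM}) gives
$J^2=O(\chi^3)$, so again $C=0$. As $J$ is not constant, the order is four by
Lemma \ref{lemTrace}.
\end{proof}

% =========================================================
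\section{The elliptic solutions}
\label{secSol}

\subsection{The nine families}
\label{secList}

Each family is a set of data (\ref{form}), given up to scalings and the mirror exchange,
and has one essential parameter. Its waves are the members whose curve is smooth and has a
real point. The coefficients of the equation follow from (N) and (\ref{coeffs}).

In the first three families $\delta=0$ and $\beta=-6a_1b_1$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccc}
&$a$&$b$&$F$&$G$&$l$&$m$&$k$\\ \hline
1&$M$&$-\frac13m_0$&$-\frac14m_0^2$&$\frac1{12}M^2+G_0$&$M$&$m_0$&$0$\\
2&$1$&$-m_0(\frac12M+l_0)$&$-\frac18m_0^2$&
 $\frac18M^2+l_0M-\frac14l_0^2-\frac18m_0^4$&$M+l_0$&$m_0$&$\frac14m_0^3$\\
3&$M$&$b_1M$&$0$&$\frac1{12}M^2+G_0$&$M$&$0$&$0$
\end{tabular}
\end{center}
Family 1 has the coefficients (\ref{CNcond}), with $\kappa=-4m_0/3$, $e_i=-2/3$, $g_r=6G_0$,
and it is the wave of \cite{CN}. Family 2 has $\lambda=\beta=\delta=e_r=e_i=d_r=0$,
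$d_i=-3/4$, $g_i=-\kappa^2/6$, and it is the CGL3 wave of \cite{Handbook,CMNW23}.

In the other six, $l=M+l_0$ and $m=M+m_0$. With $\rho=a_1b_1$ and a constant $\eta$,
\begin{equation}
\begin{aligned}
&F_2=\eta/8,\qquad \beta=-\eta-6\rho,\qquad \delta=(1-\tfrac32\eta)b_1,\\
&6F_1=-(1+\tfrac12\eta)l_0+(\eta-1+3\rho)m_0-4a_0b_1-3a_1b_0,\\
&4F_0=-m_0^2-2l_0(F_1-m_0)-m_0a_0b_1,\qquad 2k=2(F_1-m_0)b_0-m_0^2b_1,
\end{aligned}
\label{common}
\end{equation}
and $G$ is the mirror of $F$. One finds $2\lambda=1-3\rho$ and $e_i=-\eta(a_1+b_1)$.
In families 4 to 7 we have $\rho\ne0$, and we write $a=a_1(M+y)$, $b=b_1(M+z)$.
\begin{enumerate}
\item[4.] $\eta=\frac23$, $\rho=\frac13$, $y+z=-(l_0+m_0)$, $yz=-3l_0m_0$, and
\begin{equation}
a_1(y^2-12l_0y-9l_0^2)=b_1(z^2-12m_0z-9m_0^2).
\label{ratio}
\end{equation}
\item[5.] $\eta=\frac23$, $y+z=9\rho-11$, $l_0+m_0=1+21\rho$, $y-z=3(m_0-l_0)$,
equation (\ref{ratio}), and
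\[(1+9\rho)(l_0-m_0)^2=(\rho+1)(81\rho^2+162\rho+1).\]
\item[6.] $\eta=2$, $a_1=b_1$, $y=l_0=1-3\rho$, $z=4$, $m_0=-4\rho$.
\item[7.] $\eta=1-\rho$, $a_1=b_1$, $y+z=\rho-1$, $l_0+m_0=2\rho$, and
\[
3(\rho^2-12\rho+3)(l_0-m_0)=2\rho(\rho+9)(y-z),\qquad
(l_0-m_0)^2+\rho(y-z)^2=\rho(\rho+1)^2.
\]
\item[8.] $\eta=1$, $a_1=b_1=0$, $a_0b_0=-l_0m_0\ne0$, $b_0(l_0+4m_0)=a_0(m_0+4l_0)$.
\item[9.] $\eta$ arbitrary, $a=b=0$, $l_0=-1$, $m_0=0$.
\end{enumerate}

\subsection{Completeness of the list}

We solve the equations of Lemma \ref{lemEquiv}. By rescaling $u$ and $v$, each of $l_1,m_1$
can be made 0 or 1. We discard the solutions for which the curve is a cone or lies on a
reducible quadric. We also discard those in which $a,F$ are constant and $G_2=0$, because the
curve then passes through the vertex of the first quadric.

\paragraph{Case $l_1=m_1=0$.}
Suppose first that $m_0=0\ne l_0$. Then $F$ is constant by (T), so $a\neq0$.
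If $a_1\ne0$, then (S3*) and (S2*) give $G_2=G_1=0$, which contradicts (S1*).
If $a_1=0$, then (S2*) gives $G_2=0$, a discarded case.

Suppose next that $l_0m_0\ne0$, and put $B=\beta+3a_1b_1$.
Equations (T0) and (T1) give $2l_0F_1=-m_0a_0b_1$ and $4l_0F_2=-m_0B$.
Then (S3) and (S2) give $Bb_1=0$ and $\delta l_0^2=m_0(2Bb_0+3a_0b_1^2)$.
Multiplying the last equation by its mirror and using (N), we get
$\delta^2+4B^2+9a_1^2b_1^2=0$. Hence $\delta=B=0$, and then $a_1=b_1=0$.
All of $a,b,F,G$ are constant, a discarded case.

\paragraph{Case $l_1=1$, $m_1=0$.}
Equations (T2), (T2*), (S3) give $F_2=0$, $\beta=-6a_1b_1$, $\delta=0$.
Equations (T1) and (S2) read $2F_1=m_0a_1b_1$ and $F_1b_1=0$, so $F_1=m_0a_1b_1=0$.
As $F$ is constant, $a\ne0$. Equations (S1), (T0), (T1*) give
\begin{equation}
2k=-m_0^2b_1,\quad 4F_0=-m_0(a_0b_1+m_0),\quad
(4G_2+1)m_0+4a_1b_0+3(a_0-l_0a_1)b_1=0 .
\label{caseB}
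\end{equation}
If $a_1=0$, we scale to $a=1$. Then (S2*), (S1*), (\ref{caseB}), (N), (S0*) successively
determine the data of family 2.

If $a_1\ne0$, we scale to $a=M+y$. Then $k=0$, and (S3*), (S2*), (S1*) give
\begin{equation}
G_2=\tfrac1{12},\qquad 18G_1=y+6l_0,\qquad y^2-12l_0y-9l_0^2=0.
\label{star}
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $m_0\ne0$, then $b_1=0$ and $b_0=-m_0/3$, and (N) gives $y=3l_0$.
By (\ref{star}) $y=l_0=0$, which is family 1.
\item If $m_0=y=0$, then $l_0=b_0=0$, which is family 3.
\item If $m_0=0\ne y$, then $b_0=0$ by (N), and $b_1=0$ by (\ref{caseB}) since $y\ne l_0$.
Also $F=0$, and $G(-y)=0$ by (S*). The curve is singular at $(M,u,v)=(-y,0,0)$.
\end{itemize}
Substitution shows that families 1, 2, 3 obey the remaining equations.

\paragraph{Case $l_1=m_1=1$.}
Equations (T2), (S3), (T1), (T0), (S1) and their mirrors are (\ref{common}) and its mirror,
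with the same $\eta$. Given $a_0b_0=-l_0m_0$, equations (S0), (S0*), (Z) follow from them
identically. There remain (N), (S2), (S2*), and the agreement of the two values of $\delta$
and of $k$.
\smallskip

\noindent\textit{(i) $a_1=b_1=0$.} Then $\delta=0$ and $(\eta-1)a_0=(\eta-1)b_0=0$.
If $a=b=0$, exactly one of $l_0,m_0$ vanishes, since the curve is not a cone. This is family 9.
Otherwise $\eta=1$, and the two values of $k$ agree when $b_0(l_0+4m_0)=a_0(m_0+4l_0)$.
Here $l_0m_0=0$ would force $l_0=m_0=0$ and a reducible quadric. This is family 8.
\smallskip

\noindent\textit{(ii) $b_1=0\neq a_1$.} Then $\delta=0$ and $\eta=2/3$, so $b_0=0$ by (S2),
and $k=l_0m_0=0$. With $a=a_1(M+y)$, equations (\ref{star}) hold again, and the mirror of
(\ref{common}) gives $y=-7l_0-4m_0$. Together these force $y=l_0=m_0=0$, a cone.
\smallskip

\noindent\textit{(iii) $\rho\ne0$.} Put $l_\pm=l_0\pm m_0$ and $y_\pm=y\pm z$.
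Equation (S2) reads
\[
(\eta-1-3\rho)z-4\rho y-2\eta l_0+(\eta-3+3\rho)m_0=0 .
\]
Its difference and sum with (S2*), and equation (N), are
\begin{gather}
(\eta-1+\rho)(y_-+3l_-)=0,\qquad (\eta-1-7\rho)y_+=(\eta+3-3\rho)l_+,\label{lin}\\
l_+^2-l_-^2+\rho(y_+^2-y_-^2)=0.\label{quad}
\end{gather}
Using (S2), the value of $k$ becomes
\begin{equation}
-6k=b_1\left[(\eta-1)z^2+4m_0z+(1-\tfrac32\eta)l_0z+3m_0^2\right].
\label{kvalue}
\end{equation}

Let $\eta=2/3$. Then (\ref{kvalue}) agrees with its mirror when (\ref{ratio}) holds.
By (\ref{lin}), either $\rho=1/3$, which is family 4, or $y_-=-3l_-$.
In the latter case, a scaling gives family 5 unless $l_+=y_+=0$.
If $l_+=y_+=0$, then $l_-\ne0$, so (\ref{quad}) gives $\rho=-1/9$ and (\ref{ratio}) gives
$a_1=b_1$. These have no real solution.

Let $\eta\ne2/3$. The two values of $\delta$ give $a_1=b_1$, so $\rho>0$.
By (\ref{quad}), $l_+=y_+=0$ would give a cone.
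Equation (\ref{kvalue}) agrees with its mirror when
\begin{equation}
(3\eta+6)l_-y_++(10-3\eta)l_+y_-+4(\eta-1)y_+y_-+12l_+l_-=0 .
\label{kequal}
\end{equation}
If $\eta=1-\rho$, equations (\ref{lin}), (\ref{quad}), (\ref{kequal}) are those of family 7
after a scaling. If $y_-=-3l_-$, equation (\ref{kequal}) becomes
$(\eta-2)\,l_-(l_+-y_+)=0$. When $l_-=0$ we have $a=b$ and $F=G$, and the difference of the
quadrics is reducible. When $l_+=y_+$, (\ref{lin}) gives $(1+\rho)l_+=0$, a cone.
So $\eta=2$. Scaling to $l_+=1-7\rho$, $y_+=5-3\rho$, we get $l_-=\pm(1+\rho)$ from
(\ref{quad}). This is family 6, and the list is complete.
\medskip

\begin{proof}[Proof of Theorem \ref{thOrder}]
The bound $n\le4$ was proved in sections \ref{secGeneric} and \ref{secBeta}.
In case (a), a wave with a nonconstant current has four simple poles with different balances.
Family 2 has $X=0$ at its poles, which are therefore multiple.
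In families 4 to 9, the values $\hat u,\hat v$ of $u/M,v/M$ at the poles are the solutions of
\begin{equation}
\hat u^2=a_1\hat v+\eta/8,\qquad \hat v^2=b_1\hat u+\eta/8,
\label{infinity}
\end{equation}
and $X=4\hat u\hat v-\rho$, $Y=\hat u+\hat v$. At most two solutions have $\hat u=\hat v$.
In families 6 to 9 we have $a_1=b_1$, so two of four simple poles would be exchanged by
$\hat u\leftrightarrow\hat v$ and would share their balance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thRaman}]
The current is not constant since $e_i\ne0$, and $n\le4$. So the wave is in the list.
Families 2, 8, 9 have $e_i=0$. Families 4, 6, 7 have $\rho>0$ and
$\beta=-\frac83,\ -2-6\rho,\ -1-5\rho$ respectively, so $\beta<0$.
In family 5, $\beta=0$ would mean $\rho=-1/9$, which its last equation forbids.
In family 3, $\beta=0$ means $b_1=0$, which is a member of family 1.
Only family 1 remains. It has $\lambda=\delta=0$, which for (\ref{Raman}) means $b_{\rm R}=0$.
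\end{proof}

\subsection{Nondegeneracy}

To finish the proof of Theorem \ref{thFour}, we must exhibit a wave in each of the families
3 to 9. Families 3 and 9 are treated in section \ref{secTwo}.

An intersection of two quadrics in $\mathbb P^3$ is smooth when the determinant of their
pencil has four distinct roots \cite[Lecture 22]{Harris}.
For (\ref{form}), completing the squares shows that this determinant is proportional to
\[
\Delta(\sigma)=\sigma\,\mathop{\rm disc}\nolimits_M
\left(\sigma F+G+\frac{\sigma^2a^2}{4}+\frac{b^2}{4\sigma}\right)
=\sum_{j=0}^4\Delta_j\sigma^j .
\]
A real quartic has a negative discriminant, hence distinct roots, if its invariant
$12\Delta_4\Delta_0-3\Delta_3\Delta_1+\Delta_2^2$ is negative.
This is the case for the following real members, in which $s=\sqrt3$ and $(y,z,l_0,m_0)$
has been rescaled by a common factor.
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
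\begin{tabular}{c|c|c|c|l}
&$\rho$&$a_1/b_1$&$(y,z,l_0,m_0)$&$(\Delta_4,\dots,\Delta_0)$, up to a factor\\ \hline
4&$\frac13$&$\frac9{275}$&$(5,9,-15,1)$&
 $\frac{12}{275},\ \frac85,\ \frac{244}{27},\ \frac{5360}{81},\ \frac{2200}{243}$\\
5&$\frac{11}9$&$7-4s$&$(3,-3,2s-1,2s+1)$&
 $11(94s-161),\ 152-36s,\ -282,$\\[-4pt]
&&&&$152+36s,\ -11(94s+161)$\\
6&$1$&$1$&$(1,-2,1,2)$&$81,\ 112,\ 26,\ -80,\ -111$\\
7&$3$&$1$&$(1+s,1-s,3-s,3+s)$&$15+18s,\ 4-24s,\ -34,\ 4+24s,\ 15-18s$
\end{tabular}
\end{center}
In family 8, take $l_0=-5$, $m_0=1$, $a_0^2=5/19$, $b_0=19a_0$. Then
\[
152\,\Delta=-5\sigma^4+204\sigma^3+532\sigma^2-1140\sigma-1805
\]
is positive at $\sigma=-2$ and $\sigma=3$, so it has four distinct real roots.

All five curves have real points, because (\ref{infinity}) has a real solution whenever
$\eta>0$, and has one with $\hat u=\hat v$ in family 7.
Nearby real members of each family are then elliptic waves as well.

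\subsection{Two explicit waves}
\label{secTwo}

\paragraph{Family 3.}
Undoing the scaling, its coefficients are
\[
\beta=4\lambda,\qquad e_r=-\lambda^2,\qquad \delta=\kappa=d_r=d_i=g_i=0,
\]
with $\lambda$, $e_i\ne0$ and $g_r\ne0$ arbitrary. The two conditions $\beta=4\lambda$,
$\delta=0$ amount to $\mu=-3\bar\nu$. Eliminating $v$ gives
\begin{equation}
M=-\frac{g_r}{3Y'},\qquad J=M^2Y,\qquad
Y'^2=\frac{g_r}{36e_i}\left(3e_i^2+16\lambda e_iY-16Y^4\right).
\label{fam3}
\end{equation}
This can be checked directly in (\ref{wXY}), with $X=\frac23\lambda-8Y^3/(3e_i)$.
The quartic has simple roots for every real $\lambda$.
For $\lambda=0$ one recovers the wave of Vernov \cite{Vernov}.
That wave thus has two deformations: the one of Conte and Ng by the velocity, and
(\ref{fam3}) by the gradient terms.

\paragraph{Family 9.}
Here $u^2=F$, $v^2=G$, $M'=4uv$ and $J=(M-1)u+Mv$, with
\[
24F=3\eta M^2+(\eta+2)(2M+1),\qquad 24G=3\eta M^2+4(1-\eta)M-6 .
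\]
The coefficients are $\kappa=1$, $\lambda=\frac12$, $\beta=-\eta$, $\delta=e_i=d_i=g_r=0$, and
\[
e_r=\frac{\eta(4-3\eta)}{16},\qquad d_r=\frac{\eta^2-8\eta+4}{12},\qquad
g_i=\frac{5\eta^2+20\eta-88}{144}.
\]
Let $-\frac12<\eta<0$. Then $F$ has two distinct roots, and $G$ has the two positive roots
\[
M_\pm=\frac{2(1-\eta)\pm\sqrt{4\eta^2+10\eta+4}}{-3\eta}.
\]
The difference $24(F-G)=\eta+8+6\eta M$ vanishes only at a point where $G=\eta/32\ne0$.
So $FG$ has four simple roots, and the wave is elliptic.
This difference decreases with $M$, and at $M_+$ it equals
$4+5\eta-\sqrt{(4+5\eta)^2-9\eta^2}>0$. Hence $F>0$ on $[M_-,M_+]$, and the equation
$M'^2=16FG$ has a real periodic solution oscillating between $M_-$ and $M_+$.

For instance, with $p=-i$, $c=-1$, $\omega=0$, the function
$A=\sqrt M\exp\left(i\int J\,d\xi/M\right)$ of $\xi=x+t$ is a bounded, nowhere vanishing
solution of
\[
A_t=A_{xx}+g_iA+d_r|A|^2A+e_r|A|^4A
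+\frac{1-\eta}{2}|A|^2A_x+\frac{1+\eta}{2}A^2\bar A_x .
\]
The signs $g_i<0$, $d_r>0$, $e_r<0$ are those of a subcritical bifurcation saturated by the
quintic term. This completes the proof of Theorem \ref{thFour}.

% =========================================================
\section{Conclusion}

The elliptic waves of (\ref{PDE}) are now known for generic coefficients, and for all
coefficients of the Raman equation (\ref{Raman}). Three questions are not settled here.
Waves of order six or more are not excluded when both hypotheses of Theorem \ref{thOrder}
fail. We have not decided whether some members of families 4 to 8 have a bounded real branch.
Finally, the trigonometric and rational waves, to which Lemma \ref{lemTrace} does not apply,
remain to be classified.

\end{document}
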